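\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Fractal viscous fingering patterns coarsen more slowly than $t^{1/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the relaxation, by surface tension, of a planar cluster of
fractal dimension $1<D<2$ in the unforced Hele-Shaw model and in model B.
Simulations have led to the expectation that in both models the
area-to-perimeter ratio $L$ ultimately grows as $t^{1/3}$. We prove that
in the Hele-Shaw model its growth exponent is at most $D/(2D+2)$, even if
bubbles pinch off and merge, and at most $(D-1)/(2D-1)$ if they do not
merge. For $D=1.71$ these values are $0.315$ and $0.293$. In model B a
time average of $L$ grows at most as $(t/\ln t)^{1/3}$, and exponent $1/3$
requires the cluster to disintegrate. We also prove that the structure at
large distances is frozen, and bound from both sides the distance at which
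the freezing sets in.
\end{abstract}
\maketitle

A two-phase mixture lowers its interfacial energy by eliminating its
finest features. When the amount of each phase is conserved locally and
the initial correlations are short-ranged, the typical domain size follows
the Lifshitz-Slyozov law $t^{1/3}$. The pattern then has \textit{dynamic
scale invariance} (DSI): its correlation function depends on time only
through this one length \cite{LS,Bray}.

Fractal initial states behave differently. In simulations of model B, the
diffusion-controlled dynamics, the tail of the correlation function stays
frozen, and the perimeter decays with an apparent exponent $0.20-0.23$
\cite{CMS,LMS}. Sharon \textit{et al.} \cite{Sharon} saw the same two
effects in fractal viscous fingering patterns (FVFPs) relaxing in a
Hele-Shaw cell. An early heuristic scenario for model B had exponents
depending on a fractal dimension \cite{CMS2}. Later, Conti, Lipshtat and
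Meerson \cite{CLM} extrapolated their model B data to a perimeter exponent
$0.34$ and concluded that the anomaly is a transient on the way to $1/3$.
They conjectured that, before major breakup, the unforced Hele-Shaw (UHS)
model is in the universality class of model B, and so expected $1/3$ for
FVFPs too. Subsequent work on the UHS model produced similarity solutions
for a single stripe, wedge or power-law tongue \cite{VMS,GMV,MSV}.

The available rigorous results are compatible with $1/3$. Kohn and Otto
\cite{KO} proved that, in a time-averaged sense, model B coarsens no faster
than $t^{1/3}$. S.~Conti, Niethammer and Otto \cite{CNO} found how the
prefactor of this bound depends on a small area fraction, including a
logarithm special to two dimensions. More recent sharp rates concern
relaxation toward a single flat interface \cite{OSW}.

Can a fractal cluster actually reach the $t^{1/3}$ law? How far out does
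it rearrange? Here we show that the answer to the first question is
negative, and that in the UHS model the exponent itself is smaller than
$1/3$. We first formulate the models and state three bounds on the
coarsening rate. We prove them by the strategy of Ref.~\cite{KO}, which
compares the transport needed to shorten the interface with the available
dissipation. The new ingredients are the fractal correlations, the
connectedness of the bubbles, and the conservation of area by each bubble
separately. Then we prove the freezing of the tail and the breakdown of DSI.

Let the minority phase (air) occupy a region $\Omega(t)$ away from the
wall of a cell of arbitrary size. It has indicator function $\chi$ and
area $A$, and we call its connected components bubbles. Its boundary
$\gamma$ has length $P(t)$, outward normal $n$, normal speed $v_n$ and
curvature $\kappa$, positive for a disk. In scaled variables the UHS model
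\cite{CLM} is
\begin{equation}\label{UHS}
\nabla^2p=0 \mbox{ in the oil},\quad p|_\gamma=p_i-\kappa,\quad
v_n=-\nabla_np\,,
\end{equation}
where the pressure $p_i(t)$ of the $i$-th bubble keeps its area constant.
The sharp-interface form of model B \cite{Pego} is
\begin{equation}\label{MS}
\Phi|_\gamma=\kappa,\quad v_n=\nabla_n\Phi^{out}-\nabla_n\Phi^{in},
\end{equation}
with $\Phi$ harmonic in both phases. There is no flux through the wall.

In the first model put $\mathbf{j}=\nabla p$ in the oil, and in the second
put $\mathbf{j}=-\nabla\Phi$ in the cell. Elsewhere $\mathbf{j}=0$.
Green's formula gives, for any Lipschitz function $\psi(\mathbf{x})$,
\begin{equation}\label{cons}
\frac{d}{dt}\int\psi\chi=\oint_\gamma\psi v_n
=\int\mathbf{j}\cdot\nabla\psi\,.
\end{equation}
Applied to $p$ or $\Phi$, it gives the familiar shortening of the
interface \cite{Pego,CP}:
\begin{equation}\label{diss}
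\dot P=\oint_\gamma\kappa v_n=-\|\mathbf{j}\|^2,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm in the plane. The UHS model has one
more property. Each closed curve $\gamma_k$ of the interface encloses only
whole bubbles and whole oil drops, so that
\begin{equation}\label{each}
\oint_{\gamma_k}v_n=0\qquad\mbox{(UHS model)}.
\end{equation}

Changes of topology are allowed. We assume that $\gamma$ consists of
finitely many smooth closed curves, except at finitely many instants in
any bounded time interval. At these instants $\chi$ is continuous in
$L^1$, and $P$ does not jump upward. Our estimates hold for every such
solution, at all its regular instants.

The correlation function is
$C(\mathbf{x},t)=A^{-1}\int\chi(\mathbf{y},t)
\chi(\mathbf{y}+\mathbf{x},t)\,d\mathbf{y}$.
Our only assumption on the initial pattern is that, for some $1<D<2$,
\begin{equation}\label{frac}
M(r)\equiv\int_{|\mathbf{x}|<r}C(\mathbf{x},0)\,d\mathbf{x}\le r^D
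\quad\mbox{for all } r>0.
\end{equation}
This is the upper half of the relation by which $D\simeq1.71$ is measured
for FVFPs. The prefactor has been absorbed in the unit of length, which is
of the order of the finger width. Below, $f\lesssim g$ means that $f/g$ is
bounded by a constant depending only on $D$, and not on the size of the
cluster or of the cell.

The coarsening length is $L=A/P$. By the Porod law it is proportional to
the length $L_1$ of Ref.~\cite{CLM}. As in Ref.~\cite{KO}, the bounds
concern a time average, which we take to be
\begin{equation}\label{avg}
\bar P(t)=\int_0^1P(tz^2)\,dz\,,\qquad \bar L=A/\bar P\,.
\end{equation}
We have $L(0)\le\bar L(t)\le L(t)$. The averaging preserves power laws:
$L=t^\alpha$ with $\alpha<1/2$ gives $\bar L=(1-2\alpha)t^\alpha$.

We measure breakup by the median bubble area $S(t)$, the largest number
such that the bubbles of area at least $S$ hold half of $A$ or more. The
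bubbles of area at most $S$ then also hold at least $A/2$. By the
isoperimetric inequality, the area of each of the latter is at most
$(S/4\pi)^{1/2}$ times its perimeter. Summing over them, we obtain
\begin{equation}\label{iso}
S\ge\pi L^2.
\end{equation}

Our main result is that \textit{under condition (\ref{frac}), for
$t\ge2$,}
\begin{align}
\bar L&\lesssim t^{\frac{D}{2D+2}}&&\mbox{(UHS model)},\label{A}\\
\bar L&\lesssim t^{\frac{D-1}{2D-1}}+t/S(t)&&\mbox{(both models)},\label{B}\\
\bar L&\lesssim(t/\ln t)^{1/3}&&\mbox{(both models)}.\label{C}
\end{align}
Both $D$-dependent exponents are less than $1/3$ and tend to $1/3$ as
$D\to2$.

A finite cluster eventually stops coarsening, so an asymptotic power law
is one that lasts arbitrarily long in sufficiently large clusters. Suppose
that
\begin{equation}\label{law}
L(t)\ge B(1+t)^\alpha\quad\mbox{for }0\le t\le T,
\end{equation}
with $B>0$. \textit{Then $T$ is bounded in terms of $D$, $\alpha$ and $B$
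alone in each of the following cases:}

(i) the UHS model, if $\alpha>D/(2D+2)$;

(ii) the UHS model with any number of pinch-offs but no merging of
different bubbles, if $\alpha>\alpha_c\equiv(D-1)/(2D-1)$;

(iii) either model, if the largest bubble holds at least $A/2$ throughout
and $\alpha>\alpha_c$;

(iv) either model, if $\alpha\ge1/3$.

To deduce this we may assume $\alpha<1/2$, so that
$\bar L(t)\ge(1-2\alpha)Bt^\alpha$. Cases (i) and (iv) follow at once from
Eqs.~(\ref{A}) and (\ref{C}). In case (ii) the bubble areas change only by
splitting, so $S$ is non-increasing, and Eq.~(\ref{iso}) gives
$S(t)\ge S(T)\ge\pi L(T)^2$. In words, a small fragment keeps its
perimeter forever, so a cluster that coarsens far cannot have broken up
early. In case (iii) the isoperimetric inequality gives
$S(t)\ge A/2\ge\pi L(T)^2$. In both cases Eq.~(\ref{B}) at $t=T^{2\alpha}$
yields, for large $T$,
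\[
(1-2\alpha)B\,T^{2\alpha^2}\lesssim T^{2\alpha\alpha_c}+B^{-2},
\]
which bounds $T$ because $\alpha>\alpha_c$.

We now prove Eqs.~(\ref{A})--(\ref{C}), beginning with the transport that
the dissipation allows. Let $t_k=4^{-k}t$. On the interval
$[t_{k+1},t_k]$ both $P$ and the time integral of $\|\mathbf{j}\|^2$ are
at most $P(t_{k+1})$, by Eq.~(\ref{diss}). For $\beta=0$ or $1/2$, the
Schwarz inequality and the monotonicity of $P$ give
\begin{align*}
\int_{t_{k+1}}^{t_k}P^\beta\|\mathbf{j}\|\,dt'
&\le2^{-k}\sqrt t\,P(t_{k+1})^{\beta+1/2}\\
&\le4\sqrt t\int_{2^{-k-2}}^{2^{-k-1}}P(tz^2)^{\beta+1/2}dz\,.
\end{align*}
Summing over $k\ge0$ and using Jensen's inequality, we obtain
\begin{equation}\label{budget}
\int_0^tP^\beta\|\mathbf{j}\|\,dt'\le4\sqrt t\,(A/\bar L)^{\beta+1/2}.
\end{equation}

Next we show that at time $t$ half of the air sits in few places. Take a
square grid of mesh $l$, and consider the bubbles of area at least $S$.
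There are at most $A/S$ of them. For a grid square $Q$, let $Q^*$ be the
concentric square of side $3l$. A bubble contained in some $Q^*$ is
covered by nine grid squares.

If any other bubble meets $Q$ then, being connected, it meets every
concentric square contour with half-side between $l/2$ and $3l/2$. Each
such contour either lies in $\Omega$ or meets $\gamma$, and one of these
alternatives holds for a set of half-sides of measure at least $l/2$. So
$Q^*$ contains either an area $2l^2$ of air or a length $l/2$ of
interface. The squares $Q^*$ overlap ninefold. Hence the bubbles in
question, which hold at least $A/2$, are covered by
\begin{equation}\label{cover0}
N\le9\left(\frac AS+\frac{A}{2l^2}+\frac{2P}{l}\right)
\end{equation}
grid squares. For $l\ge L$ this gives
\begin{equation}\label{cover}
N\le32A/m\,,\qquad m\equiv\min\{S,Ll\}\,.
\end{equation}

At $t=0$ there was little air near these squares. Let $d(\mathbf{x})$ be
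the distance to the nearest of their $N$ centers. Split the set $\{d<r\}$
into $N$ disjoint parts, each inside an open disk of radius $r$, and let
$a_i$ be the initial areas of air in these parts. By Eq.~(\ref{frac}),
$\sum a_i^2\le AM(2r)\le4Ar^D$. Therefore
\begin{equation}\label{initial}
\int_{d<r}\chi(\mathbf{x},0)\,d\mathbf{x}=\sum a_i\le2(NAr^D)^{1/2}.
\end{equation}
Suppose that $l$ and $r$ obey
\begin{equation}\label{adm}
l\ge L\,,\qquad r\ge4l\,,\qquad r^D\le2^{-11}m\,.
\end{equation}
Then the right side of Eq.~(\ref{initial}) is at most $A/4$. Any function
$0\le\psi\le1$ that equals $1$ for $d\le l$ and $0$ for $d\ge r$ thus
satisfies
\begin{equation}\label{moved}
\int\psi\,[\chi(t)-\chi(0)]\ge A/4\,.
\end{equation}

As in the dilute problem \cite{CNO}, we use a logarithmic profile,
$\psi=\ln(r/d)/\ln(r/l)$ for $l<d<r$. It has
$\|\nabla\psi\|^2\le2\pi N/\ln(r/l)$. By Eq.~(\ref{cons}) and
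Eq.~(\ref{budget}) with $\beta=0$, the left side of Eq.~(\ref{moved}) is
at most $4\|\nabla\psi\|(tA/\bar L)^{1/2}$. Thus conditions (\ref{adm})
imply
\begin{equation}\label{master}
\bar L\,m\ln(r/l)\lesssim t\,.
\end{equation}
We may assume that $L(t)$ exceeds a large constant depending on $D$, since
otherwise Eqs.~(\ref{A})--(\ref{C}) follow from $\bar L\le L$.

To obtain Eq.~(\ref{C}), choose
\begin{equation}\label{choice}
l=L\,,\qquad r=(2^{-11}L^2)^{1/D}.
\end{equation}
Here $m=L^2$ by Eq.~(\ref{iso}). Since $D<2$ and $L$ is large, conditions
(\ref{adm}) hold and $\ln(r/l)\gtrsim\ln L$. Hence
$\bar LL^2\ln L\lesssim t$. This gives Eq.~(\ref{C}) if
$\bar L\ge t^{1/4}$, and otherwise there is nothing to prove.

To obtain Eq.~(\ref{B}), put $m_*=\min\{S,L^{D/(D-1)}\}$, which is at
least $L^2$, and choose
\[
l=\epsilon\,m_*^{1/D},\qquad r=4l\,,\qquad\epsilon^{D-1}=2^{-15}.
\]
Then $l\ge\epsilon L^{2/D}\ge L$. As $L\ge m_*^{(D-1)/D}$, we have
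$m\ge\epsilon m_*$, and $r^D\le16\epsilon^Dm_*\le2^{-11}m$. So
Eq.~(\ref{master}) applies and yields $\bar Lm_*\lesssim t$. The two
possible values of $m_*$ give the two terms of Eq.~(\ref{B}).

Equation (\ref{A}) needs a better estimate of the transport. In the UHS
model air cannot pass from one bubble to another through the oil, so
little transport is possible where there is little interface. The precise
statement is that, if $\psi$ has compact support and
$|\psi|+r|\nabla\psi|+r^2|\nabla\nabla\psi|\lesssim1$, then
\begin{equation}\label{transport}
\Big|\oint_\gamma\psi v_n\Big|\lesssim(P/r)^{1/2}\|\mathbf{j}\|\,.
\end{equation}

To prove it, use a smooth partition of unity to write $\psi=\sum\psi_Q$.
Here $Q$ runs over the closed squares of side $2r$ centered on a lattice
of spacing $r$. Each $\psi_Q$ is supported in the interior of $Q$ and
obeys the same derivative bounds as $\psi$. Let $P_Q$ be the length of
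$\gamma\cap Q$, and $\|\mathbf{j}\|_Q$ the norm over $Q$. The squares have
bounded overlap, so by the Schwarz inequality it suffices to show that
\begin{equation}\label{local}
\Big|\oint_\gamma\psi_Qv_n\Big|\lesssim(P_Q/r)^{1/2}\|\mathbf{j}\|_Q\,.
\end{equation}
If $P_Q\ge r$, this follows from Eq.~(\ref{cons}), because
$\|\nabla\psi_Q\|\lesssim1$.

If $P_Q<r$, we use the smallness of the projections of the interface, an
idea familiar from the theory of removable sets \cite{AB}. Let
$Q=[0,2r]^2$, and let $I$ and $J$ be the projections of $\gamma\cap Q$ on
the $x$ and $y$ axes. Their measures $|I|$ and $|J|$ are at most $P_Q$.
Define
\[
X(x)=\frac{2r}{2r-|I|}\,\big|[0,x]\setminus I\big|\,,
\]
and define $Y(y)$ likewise with $J$. The function $X$ maps $[0,2r]$ onto
itself, and $|X(x)-x|\le P_Q$. Almost everywhere, $X'=0$ on $I$ and
$|X'-1|\le P_Q/r$ off $I$. Put $\phi(x,y)=\psi_Q(X(x),Y(y))$ in $Q$ and
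$\phi=0$ outside. This function is Lipschitz and vanishes near
$\partial Q$. Both $X$ and $Y$ are constant on each arc of $\gamma$ in
$Q$. So $\phi$ is locally constant along $\gamma$, and hence constant on
each closed curve $\gamma_k$. Equations (\ref{each}) and (\ref{cons}) now
give
\[
\oint_\gamma\psi_Qv_n=\oint_\gamma(\psi_Q-\phi)v_n
=\int_Q\mathbf{j}\cdot\nabla(\psi_Q-\phi)\,.
\]
The part of $Q$ where $x\in I$ or $y\in J$ has area at most $4rP_Q$, and
there $|\nabla(\psi_Q-\phi)|\lesssim1/r$. In the rest of $Q$ the bounds on
the first and second derivatives of $\psi_Q$ give
$|\nabla(\psi_Q-\phi)|\lesssim P_Q/r^2$. Therefore
\[
\|\nabla(\psi_Q-\phi)\|^2\lesssim P_Q/r+(P_Q/r)^2\lesssim P_Q/r\,,
\]
which proves Eqs.~(\ref{local}) and (\ref{transport}).

Now return to the choice (\ref{choice}). Let $\psi$ be the indicator of
$\{d<r/2\}$, convolved with a standard mollifier of radius $r/4$. It
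satisfies Eq.~(\ref{moved}), and Eq.~(\ref{transport}) applies to it at
all regular times $t'\le t$. Equation (\ref{budget}) with $\beta=1/2$ then
gives $A\lesssim(t/r)^{1/2}A/\bar L$, that is
\begin{equation}
\bar L^2L^{2/D}\lesssim t\,.
\end{equation}
As $\bar L\le L$, this proves Eq.~(\ref{A}) and completes the proof of the
main result.

The logarithm in Eq.~(\ref{C}) also appears for the Cahn-Hilliard equation
$2u_t=\nabla^2(u^3-u-\nabla^2u)$, which was simulated in Ref.~\cite{CLM}.
Consider it in the plane, with $u\to-1$ rapidly at infinity, and put
\[
\chi=\frac{1+u}{2},\qquad
P=\frac18\int\left[\frac{|\nabla u|^2}{2}+\frac{(1-u^2)^2}{4}\right].
\]
Then $\chi_t+\nabla\cdot\mathbf{j}=0$ and $\dot P=-\|\mathbf{j}\|^2$ with
$\mathbf{j}=-\frac14\nabla(u^3-u-\nabla^2u)$. So Eq.~(\ref{budget}) holds
with $A=\int\chi$ and $L=A/P$. Let $\chi\ge0$ initially, and allow in
Eq.~(\ref{frac}) a prefactor, on which the constants may now depend.
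Assume that at time $t$ the cluster has not evaporated, in the sense that
the sets $\{u>c\}$, $0<c<1/2$, have areas between $A/2$ and $2A$.

Since $\int|1-u^2||\nabla u|\lesssim P$, the coarea formula and Sard's
theorem provide one such set with a smooth boundary of length
$\lesssim P$. Apply Eqs.~(\ref{iso}) and (\ref{cover0}) to this set, with
$l=L$. We get $N\lesssim A/L^2$ squares on which the positive part of
$\chi(t)$ has integral at least $A/8$. The negative part obeys
$\|\chi_-\|^2\lesssim P$, so
$\int\psi\chi_-\lesssim(Nr^2P)^{1/2}\lesssim Ar/L^{3/2}$. Take for $r$ a
small constant multiple of $L^{\min\{2/D,\,3/2\}}$. Then this error and
the right side of Eq.~(\ref{initial}) are each below $A/32$, and
Eq.~(\ref{moved}) holds with $A/16$ in place of $A/4$. For large $L$ we
still have $\ln(r/l)\gtrsim\ln L$, and Eq.~(\ref{C}) follows as before.

We return to the sharp-interface models and consider large distances. Let
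$\chi_r=G*\chi$, where $G$ is the indicator of a disk of radius $r$
divided by $\pi r^2$. The relative change of this coarse-grained density
is
\[
\delta(r,t)=\|\chi_r(t)-\chi_r(0)\|\,/\,\|\chi_r(0)\|\,.
\]
Let $r$ lie in the fractal range, where $M(r)\ge qr^D$ with a fixed $q>0$.
\textit{Then, in both models,}
\begin{align}
\delta^2&\lesssim\frac{t}{q\,\bar L\,r^D}\,,\label{frozen}\\
(1+\delta)^2&\gtrsim\frac{\min\{S,Lr\}}{r^D}\ge\frac{L^2}{r^D}
\quad\mbox{if }r\ge2L\,.\label{melted}
\end{align}

For the proof, note that
\[
W(r,t)\equiv\|\chi_r(t)\|^2/A
=\int(G*G)(\mathbf{x})\,C(\mathbf{x},t)\,d\mathbf{x}
\]
is a smoothed correlation function. The weight $G*G$ is at most
$1/(\pi r^2)$, exceeds $1/(3\pi r^2)$ for $|\mathbf{x}|\le r$, and
vanishes for $|\mathbf{x}|\ge2r$. Hence
\begin{equation}\label{W0}
q\,r^{D-2}\lesssim W(r,0)\lesssim r^{D-2}.
\end{equation}
Take $f=\chi_r(t)-\chi_r(0)$ and $\psi=G*f$. Then
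$\int\psi[\chi(t)-\chi(0)]=\|f\|^2$. Also $\|\nabla\psi\|\le2\|f\|/r$,
because $G$ has total variation $2/r$. Equations (\ref{cons}) and
(\ref{budget}) give $\|f\|\le(8/r)(tA/\bar L)^{1/2}$, and
Eq.~(\ref{frozen}) follows from Eq.~(\ref{W0}). Next use Eq.~(\ref{cover})
with $l=r/2$. Counting only the pairs of points that lie in the same one
of the $N$ squares, we find
$\|\chi_r(t)\|^2\gtrsim A^2/(Nr^2)\gtrsim Am/r^2$. As
$\|\chi_r(t)\|\le(1+\delta)\|\chi_r(0)\|$, this proves Eq.~(\ref{melted}).

By Eq.~(\ref{frozen}), the density and $W$ are frozen at
$r\gg(t/\bar L)^{1/D}$, however large the cluster is. This excludes DSI.
Indeed, DSI would give $W(\lambda r,t_2)=W(r,t_1)$ with
$\lambda=L(t_2)/L(t_1)$. In a sufficiently large cluster both radii can be
taken in the frozen part of the fractal range. Equation (\ref{W0}) then
gives $\lambda^{2-D}\lesssim1/q$, so $L$ could grow only by a bounded
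factor.

By Eq.~(\ref{melted}), the density changes strongly at all
$2L\le r\ll L^{2/D}$. The frozen region therefore begins far beyond the
coarsening length. Our bounds leave open the possibility
$L=t^{1/3+o(1)}$ in model B, and they determine what it would entail.
First, Eqs.~(\ref{iso}) and (\ref{B}) force $S=L^{2+o(1)}$: half of the
cluster is in fragments of essentially the smallest possible area. Second,
Eqs.~(\ref{frozen}) and (\ref{melted}) then meet, and the freezing sets in
at
\begin{equation}
r=t^{2/(3D)+o(1)},
\end{equation}
or about $t^{0.39}$ for $D=1.71$. This distance need not be the length
$L_2$ of Refs.~\cite{Sharon,CLM}, which marks the minimum of
$C(r,t)-C(r,0)$. We make no claim about $L_2$.

In summary, the perimeter of a fractal cluster in the UHS model cannot
cross over to the exponent $1/3$ expected in Ref.~\cite{CLM}. The same is
true in model B before major breakup, the regime for which universality
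was conjectured. Since $\alpha_c\to0$ as $D\to1$, no positive exponent can
be common to all $D$ in cases (ii) and (iii). Even after breakup, an
effective exponent of the form $1/3+O(P/A)$, which a linear extrapolation
to $P=0$ presumes, cannot persist as $P/A\to0$. It would integrate to
$L\sim t^{1/3}$, contrary to Eq.~(\ref{C}). The proofs use
Eq.~(\ref{diss}) only as the inequality $\dot P\le-\|\mathbf{j}\|^2$, so
the Hele-Shaw results also hold when the driving fluid has a finite
viscosity.

The bounds on $\bar L$ are one-sided and their constants are not
optimized, so they do not conflict with the data at the times reached so
far. We have not shown that they are attained, nor excluded the measured
exponent $0.22$. A heuristic estimate suggests that $\alpha_c$ is not far
from the truth for an unbroken pattern. Replace a branch by the tongue
$|y|=x^{D-1}$, which has the same relation between area and length. Its
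tip retreats by $x\sim t^{3/(4D+1)}$ \cite{MSV}, which would give
$L\sim x^{D-1}\sim t^{0.27}$ for $D=1.71$. The exact exponent remains to
be found.

\begin{thebibliography}{99}
\bibitem{LS} I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids
\textbf{19}, 35 (1961).
\bibitem{Bray} A. J. Bray, Adv. Phys. \textbf{43}, 357 (1994).
\bibitem{CMS} M. Conti, B. Meerson, and P. V. Sasorov, Phys. Rev. Lett.
\textbf{80}, 4693 (1998).
\bibitem{LMS} A. Lipshtat, B. Meerson, and P. V. Sasorov, Phys. Rev. E
\textbf{65}, 050501 (2002).
\bibitem{Sharon} E. Sharon, M. G. Moore, W. D. McCormick, and H. L.
Swinney, Phys. Rev. Lett. \textbf{91}, 205504 (2003).
\bibitem{CMS2} M. Conti, B. Meerson, and P. V. Sasorov,
arXiv:cond-mat/9912426.
\bibitem{CLM} M. Conti, A. Lipshtat, and B. Meerson, Phys. Rev. E
\textbf{69}, 031406 (2004); arXiv:nlin/0312041.
\bibitem{VMS} A. Vilenkin, B. Meerson, and P. V. Sasorov, Phys. Rev. Lett.
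\textbf{96}, 044504 (2006).
\bibitem{GMV} O. Gat, B. Meerson, and A. Vilenkin, Phys. Rev. E
\textbf{73}, 065302(R) (2006).
\bibitem{MSV} B. Meerson, P. V. Sasorov, and A. Vilenkin,
arXiv:physics/0610103.
\bibitem{KO} R. V. Kohn and F. Otto, Commun. Math. Phys. \textbf{229}, 375
(2002).
\bibitem{CNO} S. Conti, B. Niethammer, and F. Otto, SIAM J. Math. Anal.
\textbf{37}, 1732 (2006).
\bibitem{OSW} F. Otto, R. Schubert, and M. G. Westdickenberg,
arXiv:2309.14215; W. Shi, M. G. Westdickenberg, and M. Westdickenberg,
arXiv:2511.23270.
\bibitem{Pego} R. L. Pego, Proc. R. Soc. London A \textbf{422}, 261
(1989).
\bibitem{CP} P. Constantin and M. Pugh, Nonlinearity \textbf{6}, 393
(1993).
\bibitem{AB} L. Ahlfors and A. Beurling, Acta Math. \textbf{83}, 101
(1950).
\end{thebibliography}
\end{document}
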